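\documentclass{iopart}

\usepackage{iopams}
\usepackage{cite}

\newcommand{\avg}[1]{\left\langle{#1}\right\rangle}
\newcommand{\ovl}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Universality and uniqueness of the equilibria of linear economies with many consumers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibria of an economy with $N$ random linear technologies, $P$ commodities and any number of heterogeneous consumers are characterized rigorously for $P\to\infty$ at fixed $n=N/P$. We consider small inefficiency $\eta$, both near the transition at $n=2$ and in the saturated phase. Aggregate demand must be regular and have a negative mean own-price slope, but it need not be separable, monotone or generated by a utility function. In every equilibrium, price fluctuations and operation scales depend on the consumers through two numbers only. Near the transition they obey a quartic equation of state, with a peak of the average scale of order $\eta^{-1/3}$. Under a further regularity condition the equilibrium is unique, even if the same consumers have exponentially many equilibria in the absence of firms.
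\end{abstract}

\section{Introduction}

Statistical mechanics applies most readily to an economic system when the state of interest optimizes some function, which can then serve as a Hamiltonian. Competitive equilibria have this property if there is a single consumer. With many consumers they lose it, because prices redistribute wealth among people with different tastes. By the Sonnenschein--Mantel--Debreu theorem, aggregate excess demand is then an essentially arbitrary vector field \cite{MWG}. Moreover, unless it obeys the weak axiom of revealed preference, there is a linear technology for which the equilibrium is not unique \cite{Kehoe,MWG}. It is therefore unclear whether macroscopic laws derived for a representative consumer survive aggregation.

One such law was found by De Martino, Marsili and P\'erez Castillo \cite{DMP,long}. They used replicas to solve an economy with $N$ random technologies, $P$ goods and one consumer with separable utility. As the inefficiency $\eta$ of the technologies vanishes, a transition appears at $n=N/P=2$. The fraction of active firms changes from $1/2$ to $1/n$, and the scale of production diverges as $|n-2|^{-1/2}$. The case of many consumers was left open in \cite{DMP}, and the later solutions known to us retain a single consumer \cite{review,BLM,green}. A closely related transition in ecology \cite{TM} was likewise derived from an optimization principle.

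In this work we establish the transition for many consumers, without an optimization principle and without replicas. We show that (i) all equilibria follow the same macroscopic law, in which the consumers appear through two parameters; (ii) this law yields the full crossover in $(n-2,\eta)$, amplitudes included; and (iii) for sufficiently regular demand the equilibrium is unique without the weak axiom. The last point differs from the recent result of Wang \cite{Wang}, where uniqueness in exchange economies with many goods comes from substitution effects dominating income effects. Here income effects may dominate, and it is the firms that remove the multiplicity.

Our tools are Gordon's comparison inequality \cite{Gordon} and its convex counterpart \cite{Stojnic,TOH}, the geometry of random half-spaces familiar from the perceptron \cite{Wendel,Cover,Gardner}, and the concentration argument of Milman's proof of Dvoretzky's theorem \cite{MS}. Sec.~2 defines the model and states the results. Sec.~3 derives four estimates on the production sector. These are combined with demand in Sec.~4 to obtain the transition. Uniqueness is the subject of Sec.~5, and Sec.~6 contains our conclusions.

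\section{The many-consumer problem and its solution}

\subsection{Statement of the problem}

For vectors indexed either by goods or by firms we write
\begin{equation}
\avg{a,b}=\frac1P\sum_j a_jb_j,\qquad \|a\|_k^k=\frac1P\sum_j|a_j|^k,\qquad \|a\|=\|a\|_2 .
\end{equation}
Inequalities and functions act componentwise, a scalar may stand for a constant vector, and $a_\pm=\max(\pm a,0)$. Let $V\subset\mathbb{R}^P$ be the space of vectors with zero sum, and $\Pi$ the projector on $V$.

Firm $i$ runs the technology $\xi_i=a_i-\eta/P$ at a scale $s_i\ge0$. The $a_i\in V$ are independent centred Gaussian vectors with covariance $\Pi/P$, and $A$ is the matrix with rows $a_i$. These are the hard-constrained technologies of \cite{DMP}, with the variances $\Delta_i$ absorbed into the scales.

Prices are normalized as $p=1+\delta\ge0$ with $\delta\in V$, and $\sigma=\|\delta\|$ measures their fluctuations. The consumers are fixed independently of $A$. They enter through their total endowment $y\ge0$ and their aggregate demand $x\ge0$ at prices $p$. Demand may be multi-valued, which allows for the disposal of free goods. An equilibrium is a solution of
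\begin{equation}\label{eq}
\fl A\delta\le\eta,\qquad s\ge0,\qquad \avg{s,A\delta-\eta}=0,\qquad x=y+\sum_i s_i\xi_i .
\end{equation}
We denote by $\phi$ the fraction of active firms ($s_i>0$) and by $\ovl{s}=N^{-1}\sum_is_i$ the average scale. Almost surely the $a_i$ are in general position. Hence at most $P-1$ firms break even, unless both $\eta$ and $\delta$ vanish.

Call a good \emph{cheap} if $p^\mu<1/2$, and let $C=P^{-1}\sum_{\mu\,{\rm cheap}}x^\mu$.

\begin{description}
\item[Assumption A.] There are a constant $\Lambda$ and, for each $P$, a vector $0\le x_0\le\Lambda$ and a matrix $J$ of operator norm at most $\Lambda$ with the following properties. First, $\|y\|_8\le\Lambda$. Second, whenever $\sigma\le1/\Lambda$, the vector $R$ that equals $x-x_0-J\delta$ on goods that are not cheap, and zero on cheap goods, satisfies
\begin{equation}\label{A}
\|R\|\le\Lambda(\sigma+C),\qquad \|R\|_1\le\Lambda(\sigma^2+C).
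\end{equation}
Third, with $z=\Pi(x_0-y)$, the following limits exist and are positive:
\begin{equation}
v=\lim_{P\to\infty}\|z\|,\qquad c=-\lim_{P\to\infty}\frac1P\,{\rm Tr}\,J .
\end{equation}
\end{description}
Thus $x_0$ and $J$ are the demand and its Jacobian at uniform prices, $v$ is the spread of excess demand there, and $-c$ is the mean own-price slope. The matrix $J$ need not be symmetric or negative definite. The demand for cheap goods may diverge.

\subsection{The effective equations and the main results}

Let $t$ be a unit Gaussian variable and set
\begin{equation}
\fl F(\tau)=\avg{(t-\tau)_+^2}_t,\qquad G(\tau)=\avg{(t-\tau)_+}_t,\qquad H(\tau)={\rm Prob}(t>\tau).
\end{equation}
Throughout, either $\eta>0$, or $\eta=0$ and $n<2$. We define $\sigma_*>0$, $m>0$ and $\tau_*$ as the unique solution (see Sec.~2.4) of
\begin{equation}\label{eff}
\fl m^2=1-nF(\tau_*),\qquad c\,\sigma_*m=v\,[1-nH(\tau_*)],\qquad \sigma_*\tau_*=\eta .
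\end{equation}
Equations of this type arise at the replica saddle points of \cite{DMP,TM}. For a vector $s$ and a random variable $X$, let $d(s,X)$ be the quadratic Wasserstein distance between the empirical distribution of the $s_i$ and the law of $X$.

\begin{theorem}
Let Assumption A hold, and fix $n_0\ge2$ and $\gamma>0$. For each $(n,\eta)$ close enough to $(n_0,0)$, with probability tending to one as $P\to\infty$, every equilibrium satisfies
\begin{equation}
\fl \left|\frac{\sigma}{\sigma_*}-1\right|\le\gamma,\qquad d\left(\frac{m}{v}\,s,\,(t-\tau_*)_+\right)\le\gamma,\qquad |n\phi-1|\le\gamma .
\end{equation}
If $n_0=2$, then also $\|\delta/\sigma-e\|\le\gamma$, where $e$ is a random unit vector constructed from the technologies alone.
\end{theorem}

As $(n,\eta)\to(2,0)$ along any path, this gives $\ovl{s}\simeq v/(\sqrt{2\pi}\,m_0)$, where $m_0$ is the positive root of the equation of state
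\begin{equation}\label{eos}
m_0^4=\left(1-\frac n2\right)^2+4\sqrt{\frac2\pi}\,\frac{c\eta}{v}\,m_0 .
\end{equation}
Here $\simeq$ means that the ratio tends to one, the limit $P\to\infty$ being taken first.

Uniqueness requires a version of (\ref{A}) for pairs of prices.
\begin{description}
\item[Assumption B.] If $x,\tilde x$ are demanded at $p,\tilde p$, with $\sigma,\tilde\sigma\le1/\Lambda$ and $D=p-\tilde p$, then $x-\tilde x=JD+R+f$ for some vectors $R,f$ such that
\begin{equation}\label{B}
\|R\|\le\Lambda\|D\|,\quad \|R\|_1\le\Lambda(\sigma+\tilde\sigma)\|D\|,\quad \avg{f,D}\le0 .
\end{equation}
\end{description}
In words, demand is the sum of a smooth part, which need not be monotone, and a monotone part, which may be singular.

\begin{theorem}
Let Assumptions A and B hold, and fix $n_0\ge2$. For each $(n,\eta)$ close enough to $(n_0,0)$, with probability tending to one there is at most one equilibrium price vector. If demand is single-valued, the scales are unique too. If in addition $\eta=0$ (so that $n<2$), then $\phi\to1/2$ in probability as $P\to\infty$.
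\end{theorem}

\subsection{Economic interpretation}

The regularity conditions in Assumption A hold for the following populations. Since $R$ and $C$ are linear in demand, they are preserved when finitely many populations are added, or when any number of populations with a common $\Lambda$ are averaged.

\begin{itemize}
\item \emph{Cobb--Douglas consumers with arbitrary tastes and holdings.} Here $x=Bp/p$, where $B\ge0$ has row sums $x_0$ and column sums $y$. If these are bounded, so is the norm of $J=B-{\rm diag}(x_0)$. One has $x-x_0-J\delta=-(\delta/p)J\delta$, and $|\delta/p|\le\min(1,2|\delta|)$ for $p\ge1/2$. This gives (\ref{A}).

\item \emph{Specialized consumers with arbitrary preferences.} Suppose that each consumer owns and buys a bounded number of goods, each good concerns a bounded number of consumers, and endowments are bounded. Let individual demands be uniformly $C^2$ in a fixed neighbourhood of $p=1$. Use Taylor's formula inside that neighbourhood and the budget constraint outside it. Then $|R^\mu|$ is at most a constant times $\sum_\nu\min(|\delta^\nu|^2,|\delta^\nu|)$, where $\nu$ runs over the goods sharing a consumer with $\mu$. Again (\ref{A}) follows.

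\item \emph{Consumers with separable utility $\sum_\mu u_\mu(x^\mu)$.} Let the $u_\mu$ belong to a fixed finite set of $C^3$ functions with $u''<0$, $u'(0)=\infty$ and $u'(\infty)=0$. Let $\|y\|_8$ and $1/\avg{1,y}$ be bounded. Demand is $I(\lambda p)$, where $I_\mu=(u_\mu')^{-1}$ and $\lambda$ is a multiplier equal to $\lambda_0$ at $p=1$. For $\sigma\le1/4$, three quarters of the prices lie in $[1/2,3/2]$, so the budget keeps $\lambda$ away from zero. Demand for goods that are not cheap is thus bounded, and (\ref{A}) needs checking only for small $\sigma+C$. For these goods and $\lambda$ near $\lambda_0$,
\[
\fl I(\lambda p)=x_0+I'(\lambda_0)(\lambda-\lambda_0+\lambda_0\delta)+O\left(\min(\delta^2,|\delta|)+(\lambda-\lambda_0)^2\right).
\]
The expenditure on them, divided by $P$, is decreasing in $\lambda$ and must equal $\avg{p,y}-O(C)$. This gives first $\lambda-\lambda_0=O(\sigma+C)$, and then $\lambda-\lambda_0=\avg{j,\delta}+O(\sigma^2+C)$ for a vector $j$ of bounded norm. Hence (\ref{A}) holds with $J={\rm diag}(\lambda_0I'(\lambda_0))$ plus a matrix of rank one.
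\end{itemize}
The consumer of \cite{DMP} is of the last kind, with $v^2$ the variance of the endowments and $c=u'(\ovl y)/|u''(\ovl y)|$, where $\ovl y$ is their mean.

\subsection{Gaussian comparison approach}

From now on $K$ denotes constants that depend only on $\Lambda,v,c,n_0$. The symbol $o(1)$ denotes an error bounded by a deterministic function that vanishes as $(n,\eta)\to(n_0,0)$. The symbol $o_P(1)$ denotes an error that vanishes in probability as $P\to\infty$ at fixed $(n,\eta)$. It can therefore be absorbed into any positive function of $(n,\eta)$. All estimates hold with probability tending to one as $P\to\infty$, simultaneously for all the vectors concerned. In particular, the operator norm of $A$ is at most $K$.

We use the following theorem \cite{Gordon,TOH}. Let $g\in V$ and $h\in\mathbb{R}^N$ be independent standard Gaussian vectors. Let $w\in V$ and $\lambda\in\mathbb{R}^N$ range over deterministic compact sets, let $\psi(w,\lambda)$ be continuous, and put
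\begin{eqnarray}
\Phi=\min_w\max_\lambda\left[\avg{\lambda,Aw}+\psi\right],\nonumber\\
\Phi_0=\min_w\max_\lambda\left[\|\lambda\|\avg{g,w}+\|w\|\avg{h,\lambda}+\psi\right].\nonumber
\end{eqnarray}
Then for every real $\theta$
\begin{equation}\label{G1}
{\rm Prob}(\Phi<\theta)\le2\,{\rm Prob}(\Phi_0\le\theta).
\end{equation}
If both sets are convex and $\psi$ is convex--concave, also
\begin{equation}\label{G2}
{\rm Prob}(\Phi>\theta)\le2\,{\rm Prob}(\Phi_0\ge\theta).
\end{equation}
The roles of $w$ and $\lambda$ may be exchanged. In (\ref{G1}) the minimum may also run over a further compact variable that enters only $\psi$: one appends it to $w$ with a scale factor tending to zero.

We also need some properties of (\ref{eff}). One has $F'=-2G$, $G'=-H$ and $F=H-\tau G$. Hence $k(\tau)=\sqrt{1-nF(\tau)}$ is increasing and strictly concave where it is real, with
\[
k'=nG/k,\qquad k-\tau k'=(1-nH)/k .
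\]
Equations (\ref{eff}) say that $c\sigma=v(k-\tau k')$ at $\tau=\eta/\sigma$. For $\eta>0$ the right-hand side decreases from $v$ as $\sigma$ grows, and for $n>2$ it tends to $-\infty$ at the edge of the domain. So there is exactly one solution. For $\eta=0$ one has simply $\tau_*=0$. Setting $M=vk'(\tau_*)=vnG(\tau_*)/m$, we obtain
\begin{equation}\label{euler}
vm=c\sigma_*+M\tau_*,\qquad \sigma_*\le vm/c .
\end{equation}

Next, $1-nH(\tau_*)>0$ and $\tau_*[1-nH(\tau_*)]=c\eta m/v=o(1)$. Thus $\tau_*$ tends to the root $\tau_0$ of $n_0H(\tau_0)=1$, and $m^2\to n_0\tau_0G(\tau_0)$. There are two cases.
\begin{description}
\item[Critical case, $n_0=2$.] Both $\tau_*$ and $m$ are $o(1)$.
\item[Saturated case, $n_0>2$.] Both $\tau_*$ and $m$ have positive limits.
\end{description}
In either case $\sigma_*=o(1)$ and $1/K\le mM\le K$.

Finally, trial vectors will be truncated so as to keep them away from the singularities of demand. Let $w=\alpha z/v+\beta g$ with $\alpha^2+\beta^2=1$. Then $\|w\|=1+o_P(1)$ and $\|w\|_8\le K$. Set to zero the components with $|w^\mu|>1/(8\sigma_*)$, apply $\Pi$, and call the result $\widehat w$. Then
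\begin{equation}\label{clip}
\|\widehat w-w\|\le(8\sigma_*)^3\|w\|_8^4\le K\sigma_*^3 ,
\end{equation}
and $\widehat w$ belongs to the convex set
\[
T=\{w\in V:\ \|w\|\le2,\ |w^\mu|\le1/(4\sigma_*)\ \mbox{for all }\mu\}.
\]

\section{The production sector}

\subsection{An upper bound for admissible prices}

Let $w\in V$ be a unit vector and $\alpha=\avg{z,w}/\|z\|$. Since $\avg{g,z}=o_P(1)$, we have $\avg{g,w}\ge-\sqrt{1-\alpha^2}-o_P(1)$. Apply (\ref{G1}) with $\lambda$ a non-negative unit vector and $\psi=\sqrt{1-\alpha^2}-\tau\avg{1,\lambda}$. This gives
\[
\|(Aw-\tau)_+\|\ge\sqrt{nF(\tau)}-\sqrt{1-\alpha^2}-o_P(1).
\]
Both sides are monotone in $\tau$, and $F$ is continuous and vanishes at infinity. A finite grid therefore makes the bound uniform in $\tau\ge0$.

Now let $A\delta\le\eta$, $w=\delta/\sigma$ and $\tau=\eta/\sigma$. Then $\alpha^2+nF(\tau)\le1+o_P(1)$, so $(\tau,\alpha)$ lies within $o_P(1)$ of the region below the graph of $k$. By concavity and (\ref{euler}), $vk(\tau)\le c\sigma_*+M\tau$. Hence
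\begin{equation}\label{upper}
\avg{z,\delta}\le c\sigma_*\sigma+M\eta+o_P(1)\,\sigma .
\end{equation}

In the saturated case two more facts follow. First, $n_0F(0)>1$ forces $\tau\ge1/K$, that is $\sigma\le K\eta$. Second, the gap between $vk$ and its tangent is strictly convex, uniformly near $\tau_0$, and so grows at least linearly away from $\tau_*$. Thus for each $\gamma>0$ there is $\gamma'>0$, uniform near $(n_0,0)$, such that
\begin{equation}\label{strict}
\fl |\tau-\tau_*|\ge\gamma\quad\Rightarrow\quad\avg{z,\delta}\le c\sigma_*\sigma+(M-\gamma')\eta .
\end{equation}
This includes $\delta=0$, for which $\tau=\infty$.

\subsection{Trial prices}

Fix $\tau'$ with $k(\tau')\ge m/2$. We claim that there is $\delta'\in V$ with
\begin{equation}\label{trial}
\fl A\delta'\le\sigma_*\tau',\quad |\delta'|\le\frac14,\quad \|\delta'\|\le\sigma_*+K\sigma_*^4,\quad \avg{z,\delta'}\ge v\sigma_*k(\tau')-K\sigma_*^3 .
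\end{equation}
The last three conditions define a compact convex set of vectors $w=\delta'/\sigma_*$. Apply (\ref{G2}) to this set, with $\lambda$ in the simplex, $\psi=-\tau'\avg{1,\lambda}$ and $\theta=0$. It then suffices to exhibit one $w$ in the set for which
\begin{equation}\label{wit}
\avg{g,w}+\left\|(\|w\|h-\tau')_+\right\|<0 .
\end{equation}
Take the truncation of $\alpha z/v-\sqrt{1-\alpha^2}\,g$, where $\alpha^2=k(\tau')^2-K_1\sigma_*^3$. By (\ref{clip}), the left-hand side of (\ref{wit}) is at most
\[
-\sqrt{nF(\tau')+K_1\sigma_*^3}+\sqrt{nF(\tau')}+K\sigma_*^3\le(K-K_1/2)\,\sigma_*^3 ,
\]
with $K$ independent of $K_1$. This is negative if the constant $K_1$ is large. Since $\sigma_*\le Kk(\tau')$, we also have $\alpha\ge k(\tau')-K\sigma_*^2$. So the vector belongs to the set when the constant in (\ref{trial}) is large enough, and the claim is proved.

\subsection{Distribution of operation scales}

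Consider the vectors $s\ge0$ such that
\begin{equation}\label{near}
\avg{1,s}=M(1+o(1)),\qquad \max_{w\in T}\avg{z-A^\top s,w}\le K\sigma_* .
\end{equation}
We show that all of them satisfy
\begin{equation}\label{law}
d\left(ms/v,\,(t-\tau_*)_+\right)=o(1).
\end{equation}
Let $b=\sqrt{nF(\tau_*)}$, so that $m^2+b^2=1$ and $b\ge1/K$. Let $\vartheta(s)$ be the distance $d$ between $s$ and $(t-\tau_*)_+$ after both have been normalized to unit mean square. Two unit vectors at distance $\vartheta$ have scalar product $1-\vartheta^2/2$. Therefore
\[
\fl \avg{h-\tau_*,s}\le\avg{(h-\tau_*)_+,s}\le b\|s\|\left[1-\vartheta(s)^2/2+o_P(1)\right].
\]
If $w$ is the truncation of $mz/v+bg$, it follows that
\begin{eqnarray}
\fl \avg{z,w}+\|s\|\avg{g,w}-\|w\|\avg{h,s}+\tau_*\avg{1,s}\nonumber\\
\ge vm+\frac b2\|s\|\vartheta(s)^2-K\sigma_*^3(1+\|s\|).\label{dual}
\end{eqnarray}
The right-hand side is a deterministic continuous function of $s$, so it can be included in $\psi$. Apply (\ref{G1}), minimizing over $s\ge0$ with $M/2\le\avg{1,s}\le2M$ and maximizing over $w\in T$. We find that $\max_{w\in T}\avg{z-A^\top s,w}+\tau_*\avg{1,s}$ obeys the lower bound (\ref{dual}), with a larger $K$.

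Now use (\ref{near}), together with $M\tau_*\le vm$ and $\|s\|\ge\avg{1,s}/K\ge1/K$. This gives $\vartheta(s)=o(1)$, which fixes the distribution up to a scale factor. The factor is fixed by $\ovl s=(1+o(1))\,vG(\tau_*)/m$, and (\ref{law}) follows.

\subsection{Alignment of prices near $n=2$}

In the critical case all admissible price fluctuations that are large compared with $\eta$ point in nearly the same direction. To prove this, let $\kappa=|n-2|+\eta$ and $n'=2(1-\kappa)<n$. Let $A'$ consist of the first $N'=\lfloor n'P\rfloor$ rows of $A$. By Wendel's theorem \cite{Wendel}, the cone $\{w\in V:A'w<0\}$ is non-empty with probability $2^{1-N'}\sum_{j\le P-2}{N'-1\choose j}$, which tends to one.

Choose a unit vector $e$ uniformly in this cone. By rotation invariance $e$ is uniform on the unit sphere of $V$, so
\begin{equation}\label{e}
\avg{e,Je}=-c+o_P(1),\qquad \|e\|_4\le2,\qquad d(e,t)=o_P(1).
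\end{equation}

For $h\in\mathbb{R}^{N'}$ and $u\ge0$ one has $\|h+u\|^2\ge\|h_+\|^2+\|u-h_-\|^2$. Hence (\ref{G1}), with $\lambda$ on the unit sphere, gives
\[
\|A'w+u\|\ge\sqrt{1-\kappa+n'd(u,t_+)^2}-1-o_P(1)
\]
for all unit vectors $w\in V$ and all $u\ge0$ with $\|u\|\le K$. Suppose that $A'w\le\tau$ with $0\le\tau\le1$, and take $u=(A'w)_-$. The left-hand side is then at most $\sqrt2\,\tau$, so
\begin{equation}\label{slack}
d\left((A'w)_-,t_+\right)\le K\sqrt{\kappa+\tau}.
\end{equation}
In particular, the bounded linear functional $\ell(w)=-\sqrt{2\pi}\avg{1,A'w}/n'$ satisfies $|\ell(w)-1|\le K\sqrt{\kappa+\tau}$.

The same holds for $e$, so $\ell(w+e)\ge2-K\sqrt{\kappa+\tau}$. For small $\kappa+\tau$ this implies $\|w+e\|\ge1/K$. We may then apply the bound on $\ell$ to $(w+e)/\|w+e\|$, with $K\tau$ in place of $\tau$, and obtain $\|w+e\|\ge2-K\sqrt{\kappa+\tau}$. The parallelogram identity gives
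\begin{equation}\label{thin}
\|w\|=1,\quad Aw\le\tau\quad\Rightarrow\quad\|w-e\|\le K(\kappa+\tau)^{1/4}.
\end{equation}
This is trivial when $\kappa+\tau$ is not small, so it holds for all $\tau\ge0$.

\section{Limit $\eta\to0$: the universal transition}

\subsection{The response of the consumers}

Consider any equilibrium. We first check that $\sigma=o(1)$, so that (\ref{A}) applies. In the saturated case we already know that $\sigma\le K\eta$. In the critical case, suppose that $\sigma\ge\sigma_1$ for a fixed $\sigma_1>0$. Prices are non-negative, so $\delta/\sigma\ge-1/\sigma_1$. By (\ref{e}) this gives $\|\delta/\sigma-e\|\ge\sqrt{F(1/\sigma_1)}-o_P(1)$, which contradicts (\ref{thin}) for $(n,\eta)$ close to $(2,0)$.

Write
\begin{equation}
r=x-x_0=J\delta+R'+f ,
\end{equation}
where $f$ equals $x$ on cheap goods and zero elsewhere. Thus $f\ge0$ and $\|f\|_1=C$. On cheap goods $R'=-x_0-J\delta$, and these goods are a fraction at most $4\sigma^2$ of the total. By the Cauchy--Schwarz inequality, $R'$ satisfies (\ref{A}) with $K$ in place of $\Lambda$.

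Let $\delta'$ be as in (\ref{trial}), and put $D=\delta'-\delta$ and $\rho=\sigma+\sigma_*$. On cheap goods $D\ge1/4$, so $\avg{f,D}\ge C/4$. The remaining terms of $\avg{r,D}$ are bounded by $K(\sigma+C)\rho$. Hence
\begin{equation}\label{crude}
\avg{r,D}\ge C/8-K\rho^2 .
\end{equation}

In the critical case we need the coefficient of the quadratic term. If $\tau'=o(1)$, then (\ref{thin}) and $\eta=o(\sigma_*)$ show that $\delta$ and $\delta'$ lie within $o(\rho)$ of $\sigma e$ and $\|\delta'\|e$ respectively. By (\ref{e}),
\[
\avg{J\delta,D}=-c\sigma(\|\delta'\|-\sigma)+o(\rho^2).
\]
This is the step at which all features of $J$ except its trace drop out. Next, cut the components of $e$ at the level $\rho^{-1/2}$ and use $\|e\|_4\le2$. This splits $D$ as $D_1+D_2$, with $|D_1|\le K\rho^{1/2}$ and $\|D_2\|=o(\rho)$. Then
\[
\fl |\avg{R',D}|\le K\rho^{1/2}(\sigma^2+C)+o(\rho)(\sigma+C)=o(\rho^2)+o(1)\,C .
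\]
Altogether, in the critical case,
\begin{equation}\label{fine}
\avg{r,D}\ge C/8-c\sigma(\sigma_*-\sigma)-o(\rho^2).
\end{equation}

\subsection{Prices, scales and active firms}

Market clearing implies $z+\Pi r=A^\top s$. Together with (\ref{eq}) and (\ref{trial}), this gives
\[
\avg{z+r,D}=\avg{s,A\delta'-\eta}\le\sigma_*(\tau'-\tau_*)\avg{1,s}.
\]
Inserting (\ref{euler}), (\ref{upper}) and (\ref{trial}), we arrive at
\begin{eqnarray}
\fl \sigma_*(\tau'-\tau_*)\avg{1,s}\ge v\sigma_*[k(\tau')-k(\tau_*)]\nonumber\\
+\,c\sigma_*(\sigma_*-\sigma)+\avg{r,D}-o(\rho^2).\label{master}
\end{eqnarray}

Take first $\tau'=\tau_*$. In the critical case, (\ref{fine}) gives
\[
c(\sigma-\sigma_*)^2+C/8\le o(\rho^2).
\]
In the saturated case $\rho\le K\eta$, and (\ref{crude}) gives $C\le K\eta^2$. If moreover $|\eta/\sigma-\tau_*|\ge\gamma$, then (\ref{strict}) adds $\gamma'\eta$ to the right-hand side of (\ref{master}). This would give $\gamma'\eta\le K\eta^2$, which is false for small $\eta$. So in both cases
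\begin{equation}\label{sigma}
\sigma=\sigma_*(1+o(1)),\qquad C\le K\sigma_*^2 .
\end{equation}

Take next $\tau'=\tau_*\pm\zeta m^2$, with $\zeta>0$ small and fixed. Since $|F''|\le2$, we have $k(\tau')\ge m/2$ and
\[
v[k(\tau')-k(\tau_*)]=\pm M\zeta m^2+O(\zeta^2m).
\]
The second line of (\ref{master}) is at least $-o(\sigma_*^2)$ in the critical case, and at least $-K\sigma_*^2$ in the saturated case. Both bounds are $o(\sigma_*m)$. Using the two signs, we obtain
\[
m\,|\avg{1,s}-M|\le K\zeta+o(1)/\zeta .
\]
As $\zeta$ is arbitrary and $mM\ge1/K$, this is the first condition in (\ref{near}). The second also holds, because for $w\in T$
\[
\avg{z-A^\top s,w}=-\avg{r,w}\le2\|J\delta+R'\|+\frac{C}{4\sigma_*}\le K\sigma_* .
\]

Thus (\ref{law}) holds at every equilibrium. It implies $\phi\ge H(\tau_0)-o(1)=1/n_0-o(1)$, while general position gives $\phi\le P/N$. In the critical case $\|\delta/\sigma-e\|=o(1)$ by (\ref{thin}) and (\ref{sigma}). This completes the proof of Theorem~1.

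\subsection{The equation of state}

Let $n_0=2$, $\varepsilon=1-n/2$ and $\omega=\tau_*\sqrt{2/\pi}$. Since $1-nH(\tau_*)=m^2-n\tau_*G(\tau_*)$ is positive, $\omega\le Km^2$. Expanding at $\tau=0$ gives
\[
m^2=\varepsilon+2\omega+o(m^2),\qquad 1-nH(\tau_*)=m^2-\omega+o(m^2).
\]
Substitute these in $\tau_*[1-nH(\tau_*)]=c\eta m/v$ and eliminate $\omega$. The result is
\[
\frac{\varepsilon^2}{m^4}+4\sqrt{\frac2\pi}\,\frac{c\eta}{vm^3}=1+o(1).
\]
The logarithmic derivative of the left-hand side with respect to $\log m$ lies between $-4$ and $-3$. Hence $m\simeq m_0$, with $m_0$ as in (\ref{eos}). Theorem~1 then gives $\ovl s\simeq vG(0)/m_0=v/(\sqrt{2\pi}\,m_0)$, as announced.

In particular, for $\eta\ll|n-2|^{3/2}$ one has
\begin{equation}
\ovl s\simeq\frac{v}{\sqrt{\pi|n-2|}} .
\end{equation}
This is the divergence predicted in \cite{DMP} for one consumer. Its amplitude is the same on both sides of the transition. The divergence is rounded in a window $|n-2|\sim\eta^{2/3}$, and at $n=2$
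\begin{equation}\label{peak}
\ovl s\simeq\left(\frac{v^4}{16\pi c\,\eta}\right)^{1/3},\qquad \sigma\simeq\left(\frac{v^2\eta}{\sqrt{2\pi}\,c^2}\right)^{1/3}.
\end{equation}

\section{Uniqueness of the equilibrium}

\subsection{The set of active firms}

Fix a small $\beta>0$. We construct a set of firms $S_*$ such that the set $S$ of active firms of any equilibrium satisfies
\begin{equation}\label{sets}
|S_*|\le(1+K\beta)P,\qquad |S\cap S_*|\ge(1-K\beta)P ,
\end{equation}
provided $(n,\eta)$ is close enough to $(n_0,0)$.

In the critical case, let $S_*$ contain the firms $i>N'$ and the firms $i\le N'$ with $(Ae)_i\ge-\beta$. The first bound follows from (\ref{slack}) applied to $e$. An active firm outside $S_*$ has $(A(\delta/\sigma-e))_i\ge\beta$, so there are at most $o(1)P/\beta^2$ such firms. Since $|S|\ge(1-o(1))P$, the second bound follows too.

In the saturated case, consider the linear programme $\max\{\avg{z,\delta}:A\delta\le\eta\}$. By Secs.~3.1 and 3.2 its value is $M\eta(1+o(1))$. Its dual solution $s_*\ge0$ therefore satisfies $A^\top s_*=z$ and $\avg{1,s_*}=M(1+o(1))$. By general position $s_*$ is unique, and its support $S_*$ has fewer than $P$ elements. For an equilibrium $s$, the three vectors $s$, $s_*$ and $(s+s_*)/2$ all satisfy (\ref{near}). By (\ref{law}) their norms are bounded and agree up to $o(1)$. The parallelogram identity gives
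\begin{equation}\label{close}
\|s-s_*\|=o(1).
\end{equation}
By (\ref{law}) again, at least $(1-K\beta)P$ components of $s_*$ exceed $\beta$. All but $o(1)P/\beta^2$ of them belong to $S$, which proves (\ref{sets}).

\subsection{The law of demand on random subspaces}

For a set of firms $S$, let $V_S=\{D\in V:(AD)_i=0\ \mbox{for all }i\in S\}$. Fix $L$ such that $\avg{(|t|-L)_+^2}_t^{1/2}\le c/(16\Lambda)$. Call a subspace \emph{good} if all its unit vectors satisfy
\begin{equation}\label{good}
\avg{D,JD}\le-c/2,\qquad \|(|D|-L)_+\|\le c/(8\Lambda).
\end{equation}
Let $\sigma_0=\min\{1/\Lambda,\,c/(16\Lambda L)\}$. Suppose that $\sigma,\tilde\sigma\le\sigma_0$ and that $D=p-\tilde p$ lies in a good subspace. Then (\ref{B}) gives
\begin{equation}\label{lod}
\fl \avg{x-\tilde x,D}\le-\frac c2\|D\|^2+L\|D\|\,\|R\|_1+\frac{c}{8\Lambda}\|D\|\,\|R\|\le-\frac c4\|D\|^2 .
\end{equation}

Consider all the subspaces $V_{S'}$ with $S'\subset S_*$ and $|S'|\ge(1-3K\beta)P$, where $K$ is the constant in (\ref{sets}). In the saturated case, project them on the orthogonal complement of $z$. Each has dimension $O(\beta)P$, and their number is at most $\exp[O(\beta\log\beta^{-1})P]$. So their unit spheres together admit a $\beta$-net with $\exp[O(\beta\log\beta^{-1})P]$ points.

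Let $U$ be an independent uniform rotation of $V$, required to fix $z$ in the saturated case. Replace $A$ by $AU$, and $e$ by $U^\top e$ in the critical case. This preserves all distributions, leaves $S_*$ unchanged, and rotates every subspace by $U^\top$. We may therefore regard each point of the net as uniformly distributed on a sphere of dimension $P-O(1)$.

The two functions in (\ref{good}) are $K$-Lipschitz on that sphere. As $P\to\infty$ the mean of the first tends to $-c$, and the limiting mean of the second is at most $c/(16\Lambda)$. By L\'evy's inequality \cite{MS}, a deviation $\theta$ from the mean has probability at most $K\exp(-P\theta^2/K)$. A union bound over the net shows that all deviations are $O(\sqrt{\beta\log\beta^{-1}})$. Thus, for a small enough constant $\beta$, all these subspaces satisfy (\ref{good}) with a fixed margin.

Now take two equilibria, with active sets $S$ and $\tilde S$, and let $S'=S\cap\tilde S\cap S_*$. By (\ref{sets}), $S'$ is one of the sets just considered. In the critical case $V_{S'}$ is therefore good. In the saturated case we must control the component along $z$. On $S_*\setminus S'$ either $s_i$ or $\tilde s_i$ vanishes, so (\ref{close}) gives, for a unit vector $D\in V_{S'}$,
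\[
|\avg{z,D}|=|\avg{s_*,AD}|\le K\left(\|s_*-s\|+\|s_*-\tilde s\|\right)=o(1).
\]
Hence $V_{S'}$ is good in this case as well.

The difference $D=p-\tilde p$ lies in $V_{S'}$. On the other hand, (\ref{eq}) implies
\[
\avg{x-\tilde x,D}=\avg{s,\eta-A\tilde\delta}+\avg{\tilde s,\eta-A\delta}\ge0 .
\]
Comparison with (\ref{lod}) gives $D=0$. If demand is single-valued, then $x=\tilde x$. The $a_i$ of the firms that break even are linearly independent, so $s=\tilde s$.

It remains to treat $\eta=0$, for which we use a sign symmetry in the manner of \cite{Wendel,Cover}. For $|S|<P$, let $E_S$ be the event that $V_S$ is good and that some equilibrium with $0<\sigma\le\sigma_0$ has active set $S$. Condition on all the $a_i$ up to their signs. The requirements
\[
\delta\in V_S,\qquad \Pi(x-y)\in{\rm span}\{a_i:i\in S\},\qquad \sigma\le\sigma_0
\]
do not involve the signs. If $V_S$ is good, they have at most one solution by (\ref{lod}). This solution does not depend on the $a_i$ with $i\notin S$. So if $\delta\ne0$, almost surely $(A\delta)_i\ne0$ for those firms.

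The conditions $s_i>0$ on $S$ and $(A\delta)_i<0$ outside $S$ then determine all $N$ signs. Hence
\begin{equation}
{\rm Prob}(E_S)\le2^{-N}.
\end{equation}
With probability tending to one, $E_S$ occurs for the active set $S$ of any equilibrium, because $V_S\subset V_{S\cap S_*}$ is good. Summing over the sets with $\big||S|/N-1/2\big|>\gamma$ shows that $\phi\to1/2$. This completes the proof of Theorem~2.

\subsection{Solution in an example with many exchange equilibria}

Consider $P+1$ consumers. One of them owns a unit of each good and has utility $\sum_\mu\log x^\mu$. For each $\mu$, another consumer owns $Y^\mu$ units of good $\mu$. This consumer has Leontief preferences for the bundle made of one unit of good $\mu$ plus $1/P$ units of every good. Let $Y^\mu=3$ for half of the goods and $Y^\mu=7/2$ for the others. Then
\begin{equation}
x=\frac1p+q+\avg{1,q},\qquad q=\frac{Yp}{1+p},\qquad y=1+Y .
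\end{equation}
Replace $1/p$ by its tangent $4-4p$ for $p<1/2$. The difference is non-increasing and vanishes on goods that are not cheap, so it supplies the term $f$ in (\ref{B}). What remains is built from functions of one price with bounded Lipschitz derivative. Assumptions A and B follow, with $z=(\avg{1,Y}-Y)/2$ and $J={\rm diag}(Y/4-1)$ plus a matrix of rank one. Thus $v=1/8$ and $c=3/16$.

Suppose first that there are no firms. By Walras' law, $p$ is an equilibrium as soon as $1/p^\mu-Y^\mu/(1+p^\mu)$ takes a common value $-\lambda$ for all goods. This condition reads
\[
\lambda p^2-(Y-1-\lambda)\,p+1=0 .
\]
For $0<\lambda\le1/3$ there are two positive roots $p_-<1<p_+$. At $\lambda=1/3$ they satisfy $p_-<0.7$ and $p_+<6.5$, while $p_+\to\infty$ as $\lambda\to0$. Assign $p_+$ to any $\lfloor P/25\rfloor\ge1$ goods and $p_-$ to the rest. The mean price is below $1$ at $\lambda=1/3$ and diverges as $\lambda\to0$, so it equals $1$ for some $\lambda$. The exchange economy therefore has at least ${P\choose\lfloor P/25\rfloor}$ equilibria.

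With firms, an equilibrium always exists. Indeed, by the Hartman--Stampacchia theorem \cite{HS}, the compact convex set $\{p:\delta\in V,\ A\delta\le\eta,\ p\ge1/(5P)\}$ contains a point $p$ with $\avg{x(p)-y,p'-p}\le0$ for all $p'$ in the set. Taking $p'=1$ and using Walras' law gives $\avg{1,x}\le\avg{1,y}<5$, so that $p>1/(5P)$. Only the constraints $A\delta\le\eta$ can then bind. Their multipliers $s$ solve (\ref{eq}), where market clearing along the constant vector follows from Walras' law.

By Theorem~2, near any point $(n_0,0)$ with $n_0\ge2$ this economy has exactly one equilibrium, with probability tending to one. At $n=2$, (\ref{peak}) gives $\ovl s\simeq(3\pi\eta)^{-1/3}/16$.

\section{Conclusions}

The transition of random linear economies does not depend on the existence of a representative consumer. Close to saturation, the firms confine prices to a few random directions. Along these directions any regular demand responds only through its mean own-price slope. This gives a law with two parameters for all equilibria and, under Assumption B, a unique equilibrium.

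Our results are asymptotic near the half-line $\eta=0$, $n\ge2$, and they use the rotation invariance of Gaussian technologies. They do not solve the many-consumer problem for $n$ well below $2$. The example of Sec.~5.3 suggests that a second transition, from many equilibria to one, may occur in that region. Locating it, and treating sparse or non-Gaussian technologies, are natural next steps.

\section*{References}
\begin{thebibliography}{99}

\bibitem{MWG} Mas-Colell A, Whinston M D and Green J R 1995 {\it Microeconomic Theory} (Oxford: Oxford University Press) ch 17

\bibitem{Kehoe} Kehoe T J 1985 Multiplicity of equilibria and comparative statics {\it Q. J. Econ.} {\bf 100} 119

\bibitem{DMP} De Martino A, Marsili M and P\'erez Castillo I 2004 Statistical mechanics analysis of the equilibria of linear economies, arXiv:cond-mat/0402049

\bibitem{long} De Martino A, Marsili M and P\'erez Castillo I 2007 Typical properties of large random economies with linear activities {\it Macroecon. Dyn.} {\bf 11} (S1) 34

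\bibitem{review} De Martino A and Marsili M 2006 Statistical mechanics of socio-economic systems with heterogeneous agents {\it J. Phys. A: Math. Gen.} {\bf 39} R465

\bibitem{BLM} Bardoscia M, Livan G and Marsili M 2017 Statistical mechanics of complex economies {\it J. Stat. Mech.} 043401

\bibitem{green} A statistical mechanical view of complex economies under the green transition 2025, arXiv:2506.11739

\bibitem{TM} Tikhonov M and Monasson R 2017 Collective phase in resource competition in a highly diverse ecosystem {\it Phys. Rev. Lett.} {\bf 118} 048103

\bibitem{Wang} Wang X 2026 Equilibrium stability and uniqueness with a large number of commodities and patient consumers, arXiv:2605.02817

\bibitem{Gordon} Gordon Y 1985 Some inequalities for Gaussian processes and applications {\it Israel J. Math.} {\bf 50} 265

\bibitem{Stojnic} Stojnic M 2013 A framework to characterize performance of LASSO algorithms, arXiv:1303.7291

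\bibitem{TOH} Thrampoulidis C, Oymak S and Hassibi B 2015 Regularized linear regression: a precise analysis of the estimation error {\it Proc. Mach. Learn. Res.} {\bf 40} 1683; see also arXiv:1408.4837

\bibitem{Wendel} Wendel J G 1962 A problem in geometric probability {\it Math. Scand.} {\bf 11} 109

\bibitem{Cover} Cover T M 1965 Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition {\it IEEE Trans. Electron. Comput.} {\bf 14} 326

\bibitem{Gardner} Gardner E 1988 The space of interactions in neural network models {\it J. Phys. A: Math. Gen.} {\bf 21} 257

\bibitem{MS} Milman V D and Schechtman G 1986 {\it Asymptotic Theory of Finite Dimensional Normed Spaces} (Berlin: Springer)

\bibitem{HS} Hartman P and Stampacchia G 1966 On some non-linear elliptic differential-functional equations {\it Acta Math.} {\bf 115} 271

\end{thebibliography}

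\end{document}
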